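# Controllability and Observability of Jointly Driven Spin Networks: When Lack of Symmetry Is Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of $n$ qubits with Ising or Heisenberg couplings, in which all qubits of one type share the same local controls. Lack of symmetry is necessary for full controllability, but the known general criteria also require conditions on the doubled system. We prove that no further condition is needed on any connected graph whose couplings have a common sign. The one excluded case, $XY$ coupling with uncontrolled qubits, is a genuine exception. The result follows from a stronger one that allows symmetries: outside degenerate cases, the dynamic Lie algebra contains the whole special unitary algebra of the invariant block generated by the polarised state. Consequently, (i) a globally controlled Ising graph with arbitrary additional controls is universal if and only if its commutant is trivial, which repairs a recently refuted conjecture; (ii) universality is decided by the orbit of one vector; and (iii) GHZ and Dicke states can be prepared on every such graph. For mixed signs, a Laplacian determinant takes the place of connectedness.

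## Introduction

Addressing every qubit of a large register separately is expensive. Many architectures therefore drive whole classes of qubits with one field and leave the couplings permanently on, an idea going back to Lloyd [1]. Whether such a device is universal is decided by its dynamic Lie algebra [2], which is hard to compute. It is much easier to look for symmetries, that is, non-scalar operators commuting with all the Hamiltonians.

Sander and Schulte-Herbrüggen [3] asked when the absence of symmetries guarantees full controllability of such a network. Their answer is conditional: all proper irreducible simple subalgebras of $\mathfrak{su}(2^n)$ must first be excluded by a separate check. Zeier and Schulte-Herbrüggen [4] listed these subalgebras for $n\le15$. They also gave a necessary and sufficient criterion in terms of the symmetries of the doubled Hamiltonians $H\otimes\mathbb 1+\mathbb 1\otimes H$, later extended to simulation in [5].

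Unconditional results have needed special structure. They cover individually addressed qubits [6], infecting sets of controlled qubits [7], networks made of permutation-invariant clusters [8], and the one-excitation sector of uniform chains [9]. Almost all Ising graphs are universal under global control, as follows from Mao *et al.* [10] (see [12]), but this does not decide every given graph.

Recently Hu *et al.* [11] proved that a globally controlled Ising chain becomes universal once its reflection is broken. They conjectured that breaking all automorphisms suffices on any connected graph. Gargiulo *et al.* [12] refuted this by exhibiting symmetries that are not permutations. They note that breaking all symmetries is necessary, and for a sufficient condition they return to the doubled system. Here we show that their necessary condition is already sufficient.

*Scope and Overview:* We avoid any list of candidate algebras. The raising operators of the qubits commute, and suitable double commutators combine polynomials in them without cancellations. This produces the rank-one operator $|{\uparrow\cdots\uparrow}\rangle\langle{\downarrow\cdots\downarrow}|$, which leaves only the unitary and the symplectic algebra as possibilities. One expectation value then excludes the latter. Section I carries this out and shows by examples why the hypotheses are needed. Section II treats observability.

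## I. Controllability

### A. Jointly Controlled Spin Networks

Let $V=\{1,\dots,n\}$ with $n\ge2$ and $N=2^n$. Write $\boldsymbol\sigma_i=(X_i,Y_i,Z_i)$ for the Pauli operators. The drift Hamiltonian is

$$H_d=\sum_{i<j}J_{ij}\;\boldsymbol\sigma_i\cdot T\boldsymbol\sigma_j,\qquad T=\operatorname{diag}(a,b,c)\neq0, \tag{1}$$

with real $a,b,c$ and real $J_{ij}=J_{ji}$. The *coupling graph* has an edge wherever $J_{ij}\ne0$. The coupling is of *Ising type* if exactly two of $a,b,c$ vanish and of *$XY$ type* if exactly one does.

The *types* are one or more disjoint non-empty subsets of $V$. Each type $A$ has the controls $\sum_{i\in A}X_i$, $\sum_{i\in A}Y_i$ and $\sum_{i\in A}Z_i$. A qubit that lies in no type is *uncontrolled*. We also admit any set of *additional Hamiltonians*, taken traceless and of arbitrary locality.

All these Hamiltonians, multiplied by $\mathrm i$, generate the dynamic Lie algebra $\mathfrak k\subseteq\mathfrak{su}(N)$. The system is *fully controllable* if $\mathfrak k=\mathfrak{su}(N)$.

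Let $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ be the states with all spins up and all spins down. The *polarised block* $W$ is the smallest $\mathfrak k$-invariant subspace containing $|{\Downarrow}\rangle$. Algebras such as $\mathfrak{su}(W)$ or $\mathfrak{sl}(W)$ are always extended by zero on $W^\perp$.

#### Notation: Raising Operators and the Core

Put $e_i=|{\uparrow}\rangle\langle{\downarrow}|_i$ and $e_S=\prod_{i\in S}e_i$. Then $e_Se_{S'}=0$ whenever $S\cap S'\neq\emptyset$, and $e_V=|{\Uparrow}\rangle\langle{\Downarrow}|$ has rank one. Let $E=\sum_ie_i$ and $F=E^\dagger$.

We work in the complexification $\mathfrak g=\mathfrak k+\mathrm i\mathfrak k$. It is closed under $\dagger$, and $\mathfrak k$ is its skew-Hermitian part. A *collective rotation* is the $n$-th tensor power $U$ of an element of $SU(2)$. Define the *core*

$$\mathfrak c=\{L : ULU^\dagger\in\mathfrak g\ \text{ for all collective rotations }U\}.$$

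This is a $\dagger$-closed Lie subalgebra of $\mathfrak g$. It is invariant under collective rotations, and hence under commutators with $E$, $F$ and $\sum_iZ_i$, even when these are not in $\mathfrak g$. If every qubit is controlled, then $\mathfrak c=\mathfrak g$.

We often use the following fact. A subspace invariant under a diagonalisable map, or under $SU(2)$, contains the eigencomponents, or the spin components, of each of its elements.

### B. Consequences of a Rank-One Operator

The first lemma is a form of a classical theorem on irreducible Lie algebras containing a rank-one operator [13]. We include a direct proof.

**Lemma 1.** *Let $\mathfrak l$ be a $\dagger$-closed complex matrix Lie algebra containing $uv^\dagger$, where $u,v$ are orthonormal. Let $W_{\mathfrak l}$ be the smallest $\mathfrak l$-invariant subspace containing $v$. Then one of the following holds.*

1. *$\mathfrak{sl}(W_{\mathfrak l})\subseteq\mathfrak l$.*
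2. *$\mathfrak{sp}(W_{\mathfrak l})\subseteq\mathfrak l$ for some symplectic form. Moreover, every $L\in\mathfrak l$ that is traceless on $W_{\mathfrak l}$ restricts to an element of $\mathfrak{sp}(W_{\mathfrak l})$ and satisfies*
$$\langle u,Lu\rangle+\langle v,Lv\rangle=0. \tag{2}$$

**Proof.** The element $[uv^\dagger,vu^\dagger]=uu^\dagger-vv^\dagger$ grades $\mathfrak l$ into eigenspaces $\mathfrak l_{-2},\dots,\mathfrak l_2$, with $\mathfrak l_{-k}=\mathfrak l_k^\dagger$ and $\mathfrak l_2=\mathbb C\,uv^\dagger$. The elements of $\mathfrak l_1$ have the form

$$M(p,q)=up^\dagger+qv^\dagger,\qquad p,q\perp u,v.$$

With $M(p,q)$, the algebra contains

$$M'(p,q):=[vu^\dagger,M(p,q)]=vp^\dagger-qu^\dagger$$

and its adjoint $M(-q,p)$. So the vectors $p$ and the vectors $q$ that occur fill the same subspace $W_1$. This subspace is $\mathfrak l_0$-invariant because $[\mathfrak l_0,\mathfrak l_1]\subseteq\mathfrak l_1$. It follows that $W_{\mathfrak l}=\mathbb Cu\oplus\mathbb Cv\oplus W_1$.

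(1) Suppose $qv^\dagger\in\mathfrak l$ for some non-zero $q\in W_1$. Given $p\in W_1$, choose $M(p,r)\in\mathfrak l$ and put

$$D=[qv^\dagger,M'(p,r)]=qp^\dagger-\langle p,q\rangle vv^\dagger .$$

Then $[D^\dagger,qv^\dagger]=\|q\|^2pv^\dagger+\langle q,p\rangle qv^\dagger$, so $pv^\dagger\in\mathfrak l$. These operators, $uv^\dagger$ and their adjoints generate $\mathfrak{sl}(W_{\mathfrak l})$.

(2) Otherwise each $p\in W_1$ has a unique partner $q=\tau p$ with $M=M(p,q)\in\mathfrak l$. The map $\tau$ is antilinear and $\tau^2=-1$. With $\gamma=\langle p,q\rangle$ one finds

$$[M,M']=2qp^\dagger-\gamma(uu^\dagger+vv^\dagger),\qquad [[M,M'],M]+3\gamma M=6\gamma\,qv^\dagger .$$

Hence $\gamma=0$. Extend $\tau$ by $\tau u=-v$ and $\tau v=u$. Then $\omega(r,s)=\langle\tau r,s\rangle$ is a non-degenerate alternating bilinear form on $W_{\mathfrak l}$.

Its symplectic algebra is spanned by the operators $r(\tau s)^\dagger+s(\tau r)^\dagger$. Taking $r=u$ or $r=v$ shows that its components of non-zero degree are exactly $\mathfrak l_{\pm1}$ and $\mathfrak l_{\pm2}$. These generate an ideal of the simple algebra $\mathfrak{sp}(W_{\mathfrak l})$, hence all of it. They also generate an ideal of $\mathfrak l$.

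Derivations of a simple Lie algebra are inner, so by Schur's lemma $\mathfrak l$ restricts into $\mathfrak{sp}(W_{\mathfrak l})+\mathbb C\mathbb 1$. Finally, Eq. (2) is the identity $\omega(Lu,v)+\omega(u,Lv)=0$. ∎

**Lemma 2.** *Suppose $e_V\in\mathfrak c$. Then $W$ contains the permutation-symmetric subspace $\mathrm{Sym}^n$, and $\mathfrak g$ contains $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$. If $\mathfrak c$ also contains some*
$$P=\sum_{|S|=k}c_Se_S\qquad\text{with } k\ge 2\text{ even and }\ \sum_Sc_S\ne0,$$
*then $\mathfrak{su}(W)\subseteq\mathfrak k$.*

**Proof.** Lemma 1 applies to both $\mathfrak g$ and $\mathfrak c$, with $u=|{\Uparrow}\rangle$ and $v=|{\Downarrow}\rangle$. For a dense set of collective rotations, $Ue_VU^\dagger|{\Downarrow}\rangle$ is a non-zero multiple of $U|{\Uparrow}\rangle$. These vectors span $\mathrm{Sym}^n$, so

$$\mathrm{Sym}^n\subseteq W_{\mathfrak c}\subseteq W. \tag{3}$$

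The space $UW_{\mathfrak c}$ is generated under $\mathfrak c$ by $U|{\Downarrow}\rangle\in W_{\mathfrak c}$. Thus $W_{\mathfrak c}$ is invariant under collective rotations, and so under $F$.

Now let $L=\operatorname{ad}_F^kP\in\mathfrak c$. It is a commutator of two operators preserving $W_{\mathfrak c}$, so it is traceless there. Since $F|{\Downarrow}\rangle=0$ and $\langle{\Uparrow}|F=0$,

$$\langle{\Downarrow}|L|{\Downarrow}\rangle+\langle{\Uparrow}|L|{\Uparrow}\rangle=\langle{\Downarrow}|F^kP|{\Downarrow}\rangle+(-1)^k\langle{\Uparrow}|PF^k|{\Uparrow}\rangle=2\,k!\sum_Sc_S\neq0 .$$

This violates Eq. (2), so $\mathfrak{sl}(W_{\mathfrak c})\subseteq\mathfrak c$.

By Eq. (3), $\dim W_{\mathfrak c}\ge3$. Hence $\mathfrak g$ contains an operator supported in $W$ whose non-zero eigenvalues are $2,-1,-1$. It is traceless, but its spectrum is not symmetric about zero, so it is not symplectic. Therefore $\mathfrak{sl}(W)\subseteq\mathfrak g$. Taking skew-Hermitian parts gives the claim. ∎

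### C. Generating the Rank-One Operator

We build $e_V$ by merging clusters of qubits. A *packing of size $d\ge2$* is a non-empty family $\mathcal P$ of disjoint $d$-element subsets of $V$, called *clusters*, such that

$$e_{\mathcal P}:=\sum_{C\in\mathcal P}e_C\in\mathfrak c .$$

Sums of this kind are needed because a symmetry may prevent us from isolating one cluster. The *cells* of $\mathcal P$ are its clusters together with the single qubits it leaves uncovered. For the empty family, the cells are the single qubits and $e_{\mathcal P}=0$.

The basic identity is the following. Let $C\neq\emptyset$, and let each of $S,S'$ either contain $C$ or be disjoint from it. Then

$$-\tfrac12\big[[e_C^\dagger,e_S],e_{S'}\big]=\begin{cases}e_{S\cup S'}&\text{if }S\cap S'=C,\\0&\text{otherwise.}\end{cases} \tag{4}$$

Indeed, the left side vanishes unless both sets contain $C$. In that case it equals $e_Ce_{S\setminus C}e_{S'\setminus C}$, because $e_C^2=0$ and $e_Ce_C^\dagger e_C=e_C$.

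Forming a commutative product from double commutators is familiar from the Tits–Kantor–Koecher construction. Related Jordan products appear in the theory of control through a quantum probe [14]. What we use here is that Eq. (4) preserves positivity of coefficients.

**Lemma 3 (Merging).** *Let $\mathcal P$ be a packing or empty. Suppose $\mathfrak c$ contains*
$$Q=\sum_{\{B,B'\}}w_{BB'}\,e_Be_{B'}\neq0,\qquad w_{BB'}\ge0,$$
*where the sum runs over pairs of distinct cells. Join two cells by an edge if $w_{BB'}>0$. Then there is a packing each of whose clusters is the union of the cells in a connected component with at least two cells.*

**Proof.** The core is closed under the product

$$P\circ P'=-\tfrac12\big[[F+e_{\mathcal P}^\dagger,P],P'\big].$$

Let $S,S'$ be unions of cells. By Eq. (4), $e_S\circ e_{S'}$ equals $e_{S\cup S'}$ if $S\cap S'$ is exactly one cell, and it vanishes otherwise. Here $F$ accounts for one-qubit cells and $e_{\mathcal P}^\dagger$ for clusters.

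Put $Q_2=Q$ and $Q_{m+1}=Q_m\circ Q$. Each step attaches one neighbouring cell with a positive weight. Every connected graph has a vertex whose removal leaves it connected. So, by induction, $Q_m$ is a combination with strictly positive coefficients of exactly those $e_S$ for which $S$ is a connected union of $m$ cells.

Let $m$ be the largest number of cells in a component. Then $Q_m=\sum_Cc_Ce_C\in\mathfrak c$, where $c_C>0$ and $C$ runs over the components with $m$ cells. These sets are disjoint.

Each such $e_C$ is an eigenvector of the commutator with $\sum_iZ_i$, with eigenvalue $2|C|$. It is also an eigenvector of the commutator with $[Q_m,Q_m^\dagger]\in\mathfrak c$, with eigenvalue $2c_C^2$. In a non-zero joint eigencomponent of $Q_m$, all sets therefore have the same size and the same coefficient. Dividing by that coefficient gives the packing. ∎

When all qubits are controlled and $T$ is anisotropic, one application of Lemma 3 will suffice. Otherwise the clusters have to be enlarged repeatedly.

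**Lemma 4 (Growth).** *Let $J_{ij}\ge0$, let the coupling graph be connected, and let $abc\ne0$. If there is a packing of size $d<n$, then there is a packing of larger size.*

**Proof.** Let $\mathcal P$ be the packing and put

$$h=[e_{\mathcal P},e_{\mathcal P}^\dagger]=\sum_{C\in\mathcal P}\big(|{\Uparrow}\rangle\langle{\Uparrow}|_C-|{\Downarrow}\rangle\langle{\Downarrow}|_C\big)\in\mathfrak c .$$

Call the eigenvalues of $\operatorname{ad}_h$ *weights*. An operator $O$ that acts on only one cluster $C$ and on uncovered qubits has weights at most $2$. Its weight-$2$ component is $e_C\,\langle{\Uparrow}|O|{\Downarrow}\rangle_C$, where the matrix element is taken on $C$ alone.

For a collective rotation $U$, write $U^\dagger\boldsymbol\sigma_iU=R\boldsymbol\sigma_i$ with $R\in SO(3)$, and let $\mathbf m=R\hat{\mathbf z}$. The Lie algebra $U^\dagger\mathfrak gU$ contains both $\mathfrak c$ and

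$$H^U=U^\dagger H_dU=\sum_{i<j}J_{ij}\,\boldsymbol\sigma_i\cdot R^tTR\,\boldsymbol\sigma_j .$$

Since it contains $h$, it contains the weight components of all its elements. We distinguish two cases.

(1) *Some edge joins two different clusters.* We compute the weight-$4$ component of $[[H^U,e_{\mathcal P}],e_{\mathcal P}]$. Only terms $O_iO_j$ of $H^U$ with $i\in C$ and $j\in C'\ne C$ can contribute.

As $d\ge2$, a one-qubit operator obeys $[[O_i,e_C],e_C]=-2e_CO_ie_C=0$. Therefore

$$[[O_iO_j,e_{\mathcal P}],e_{\mathcal P}]=2\,[O_i,e_C]\,[O_j,e_{C'}].$$

Expand $O_i$ in $e_i$, $e_i^\dagger$ and $Z_i$. The commutator $[e_i,e_C]$ vanishes, $[e_i^\dagger,e_C]=-Z_ie_{C\setminus\{i\}}$ has weight $1$, and $[Z_i,e_C]=2e_C$ has weight $2$. So only $Z_iZ_j$ contributes, and the weight-$4$ component is $8(\mathbf m\cdot T\mathbf m)\,Q$, where

$$Q=\sum_{\{C,C'\}}\Big(\sum_{i\in C,\,j\in C'}J_{ij}\Big)e_Ce_{C'}\ne0 .$$

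Thus $UQU^\dagger\in\mathfrak g$ whenever $\mathbf m\cdot T\mathbf m\neq0$. This holds for a dense set of $U$, so $Q\in\mathfrak c$ by continuity. Lemma 3 gives a packing of size at least $2d$.

(2) *No edge joins two different clusters.* For each cluster $C$ put

$$\mathbf B_C=\sum_{j\text{ uncovered}}J_{Cj}\,\boldsymbol\sigma_j,\qquad J_{Cj}=\sum_{i\in C}J_{ij}.$$

Connectedness and $d<n$ give $\mathbf B_C\neq0$.

Let $H_C$ collect the terms of $H^U$ that touch $C$. They touch no other cluster, so the weight-$2$ component of $[H^U,e_C]$ is

$$e_C\big(\langle{\Uparrow}|H_C|{\Uparrow}\rangle_C-\langle{\Downarrow}|H_C|{\Downarrow}\rangle_C\big)=2\,e_C\;(T\mathbf m)\cdot R\mathbf B_C .$$

The couplings inside $C$ cancel in this difference. Summing over $C$ and conjugating with $U$ gives

$$\sum_{C\in\mathcal P}(Ue_CU^\dagger)\;(T\mathbf m)\cdot\mathbf B_C\in\mathfrak g . \tag{5}$$

We next show that the two factors in Eq. (5) can be varied independently. On $d$ qubits, let $\mathfrak s$ be the complex Lie algebra generated by all collective rotations of $|{\Uparrow}\rangle\langle{\Downarrow}|$. It is $\dagger$-closed, traceless and supported on $\mathrm{Sym}^d$. As in Eq. (3), $W_{\mathfrak s}=\mathrm{Sym}^d$. By Lemma 1, $\mathfrak s$ equals $\mathfrak{sl}(\mathrm{Sym}^d)$ or $\mathfrak{sp}(\mathrm{Sym}^d)$, so it is simple.

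For $O\in\mathfrak s$, let $O_C$ be its copy on $C$. The map $O\mapsto\sum_CO_C$ is a Lie homomorphism. It sends the generators to the operators $Ue_{\mathcal P}U^\dagger$, so its image lies in $\mathfrak c$. The $\mathbf B_C$ commute with all operators on clusters. Hence, for each $\mathbf v\in\mathbb R^3$,

$$\mathfrak i_{\mathbf v}=\Big\{O\in\mathfrak s:\ \sum_CO_C\;\mathbf v\cdot\mathbf B_C\in\mathfrak g\Big\}$$

is an ideal of $\mathfrak s$. For $\mathbf v=T\mathbf m$ it is non-zero by Eq. (5), so it equals $\mathfrak s$. Since $T$ is invertible and $\mathbf m$ is any unit vector, $\mathfrak i_{\mathbf v}=\mathfrak s$ for all $\mathbf v$.

The operators $\sum_CO_C\,\mathbf v\cdot\mathbf B_C$ thus span a subspace of $\mathfrak g$. This subspace is invariant under collective rotations, so it lies in $\mathfrak c$. It contains

$$Q=\sum_{C\in\mathcal P}\ \sum_{j\text{ uncovered}}J_{Cj}\,e_Ce_j\neq0 .$$

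Lemma 3 now gives a packing of size at least $d+1$. ∎

### D. From Lack of Symmetry to Full Controllability

**Theorem 1.** *Let $J_{ij}\ge0$ and let the coupling graph be connected. Assume that*

* *(I) every qubit is controlled and $a,b,c$ are not all equal, or*
* *(II) $abc\neq0$ and some type is a proper subset of $V$.*

*Then, for any choice of additional Hamiltonians,*
$$\mathrm{Sym}^n\subseteq W\qquad\text{and}\qquad\mathfrak{su}(W)\subseteq\mathfrak k .$$

**Proof.** (I) Here $\mathfrak c=\mathfrak g$. After a collective rotation of the drift we may assume $a\ne b$. The component of $H_d$ that raises two spins is $(a-b)Q$, where

$$Q=\sum_{i<j}J_{ij}e_ie_j .$$

So $Q\in\mathfrak c$. Lemma 3 with $\mathcal P=\emptyset$ gives $e_V\in\mathfrak c$, and Lemma 2 applies with $P=Q$.

(II) Let $A\subsetneq V$ be a type. For a complex $3\times3$ matrix $M$ put

$$H_{\rm cut}(M)=\sum_{i\in A,\ j\notin A}J_{ij}\,\boldsymbol\sigma_i\cdot M\boldsymbol\sigma_j .$$

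Under joint rotations of $A$, the couplings outside $A$ have spin $0$. Those inside $A$ have spins $0$ and $2$, because $T$ is symmetric. The spin-$1$ component of $H_d$ is therefore $H_{\rm cut}(T)$, and it lies in $\mathfrak g$.

Rotating $A$ gives $H_{\rm cut}(RT)\in\mathfrak g$ for all $R\in SO(3)$. Rotation matrices span all $3\times3$ matrices and $T$ is invertible, so every $H_{\rm cut}(M)$ lies in $\mathfrak g$. These operators form a space invariant under collective rotations. Hence

$$Q=\sum_{i\in A,\ j\notin A}J_{ij}e_ie_j\in\mathfrak c,$$

and $Q\neq0$ by connectedness. Lemma 3 gives a packing. Repeated use of Lemma 4 raises its size to $n$, which means $e_V\in\mathfrak c$. Lemma 2 again applies with $P=Q$. ∎

**Corollary 1.** *Under the hypotheses of Theorem 1, the following are equivalent:*

* *(a) the system is fully controllable;*
* *(b) the system has no symmetry;*
* *(c) $W=\mathbb C^N$.*

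**Proof.** Schur's lemma gives (a)⇒(b). The projector onto $W$ commutes with all the Hamiltonians, which gives (b)⇒(c). Theorem 1 gives (c)⇒(a). ∎

In particular, on every connected graph and for every $H_{\rm break}$, the Hamiltonians

$$\sum_iX_i,\qquad\sum_iZ_i,\qquad\sum_{\text{edges }ij}Z_iZ_j,\qquad H_{\rm break}$$

are universal if and only if their commutant is trivial. So the conjecture of [11] becomes true once graph automorphisms are replaced by all symmetries.

**Corollary 2.** *Consider the drift (1) with $J_{ij}\ge0$ on a connected graph, with any assignment of types and no additional Hamiltonians. Exclude the case of $XY$ coupling with an uncontrolled qubit. Then the system is fully controllable if and only if it has no symmetry.*

**Proof.** Two cases are not covered by Corollary 1. If $a=b=c$ and the only type is $V$, then $H_d$ is itself a symmetry. If the coupling is of Ising type and qubit $j$ is uncontrolled, then the Pauli operator of $j$ along the Ising axis is a symmetry. In both cases neither statement holds. ∎

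**Remark 1 (other drifts).** The proof of case (I) uses only the coefficients of $e_ie_j$ in a rotated drift. It therefore tolerates arbitrary static local fields, such as those in Rydberg interactions. The terms belonging to different pairs of types can be separated by commutators with the operators $\sum_{i\in A}Z_i$. So in case (I) the common sign may depend on the pair of types.

**Remark 2 (mixed coupling types).** Case (II) also covers Ising couplings between controlled qubits combined with a coupling $T$ on all other edges, provided $a+b+c>0$. Under joint rotations of all controlled qubits, the spin-$2$ component of the drift generates every traceless symmetric tensor on the Ising edges. Adding a suitable one turns the Ising tensor into $T/(a+b+c)$. The result is a drift of the form (1) inside $\mathfrak g$.

#### Algorithm for Deciding Full Controllability

Condition (c) needs only vectors in $\mathbb C^N$:

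1. Start with the orthonormal list $(|{\Downarrow}\rangle)$.
2. Apply each Hamiltonian to the first unprocessed vector. Orthogonalise each result against the list and append the normalised remainder if it is non-zero.
3. Repeat until all vectors are processed. The list is then a basis of $W$.

For a fixed number of Hamiltonians this takes $O(N^3)$ arithmetic operations. The estimates in [4] are $O(N^6)$ for the commutant and $O(N^8)$ for the Lie closure. The cost is still exponential in $n$.

### E. Couplings of Mixed Sign

For real couplings of arbitrary sign, define

$$\kappa(J)=\sum_{\text{spanning trees }\theta}\ \prod_{ij\in\theta}J_{ij}.$$

By Kirchhoff's matrix-tree theorem, $\kappa(J)$ equals any cofactor of the weighted graph Laplacian. It can therefore be computed in $O(n^3)$ operations. For $J_{ij}\geq0$, it is non-zero exactly when the graph is connected.

**Theorem 2.** *Assume (I), $a+b+c\neq0$ and $\kappa(J)\neq0$. Then $\mathfrak k$ contains either $\mathfrak{su}(W)$ or a compact symplectic algebra acting on $W$ in its defining representation. If $n$ is even or $\sum_{i<j}J_{ij}\neq0$, then $\mathfrak{su}(W)\subseteq\mathfrak k$ and the equivalences of Corollary 1 hold.*

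**Proof.** The tensor $T$ has a non-zero scalar part and a non-zero traceless part, so its rotations span all symmetric tensors. Hence $\mathfrak g=\mathfrak c$ contains $H_{ZZ}=\sum_{i<j}J_{ij}Z_iZ_j$. From $[Z_i,e_i]=2e_i$ we get, with $J_{ii}=0$,

$$\big[[H_{ZZ},e_S],e_{S'}\big]=4\Big(\sum_{i\in S,\,j\in S'}J_{ij}\Big)e_Se_{S'} .$$

Let $t_m=\sum_\theta\big(\prod_{ij\in\theta}J_{ij}\big)e_{V(\theta)}$, summed over all trees $\theta$ on $m$ vertices in the coupling graph. A tree on $m$ vertices splits at an edge into an ordered pair of disjoint trees in $2(m-1)$ ways. Therefore

$$8(m-1)\,t_m=\sum_{k=1}^{m-1}\big[[H_{ZZ},t_k],t_{m-k}\big].$$

Since $t_1=E\in\mathfrak g$, all $t_m$ lie in $\mathfrak g$, including $t_n=\kappa(J)\,e_V$. Now apply Lemma 2, with $P=e_V$ if $n$ is even and with $P=t_2$ if $\sum_{i<j} J_{ij}\neq0$. ∎

### F. Examples and Limits of the Hypotheses

#### Example 1: Systems with Symmetry

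In Table I of [3], the polarised block carries its full special unitary algebra in all but two rows. These are the uncoupled pair and the isotropic pair of a single type, exactly the two rows that Theorem 1 excludes. The theorem cannot extend to all blocks, since Example 2 of [3] has an irreducible six-dimensional block that carries only $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$.

#### Example 2: The Symplectic Alternative

Take $n=3$, one type $V$, and $H_d=(Z_1-Z_2)Z_3$, so that $\kappa=-1$. Antisymmetric chains of this kind appear in [4].

The space $W$ contains $E^2|{\Downarrow}\rangle$, the vector $(e_1-e_2)e_3|{\Downarrow}\rangle$, and its image $2(e_1+e_2)e_3|{\Downarrow}\rangle$ under $H_d$. These span all states with two spins up. Every spin multiplet meets that level, so $W=\mathbb C^8$.

Let $\Pi_{12}$ swap the first two qubits and put $G=\Pi_{12}Y_1Y_2Y_3$. The drift and the controls obey $GHG^{-1}=-H^t$, so $\mathfrak k\neq\mathfrak{su}(8)$. By Theorem 2 and Lemma 1, $\mathfrak k$ is the $36$-dimensional symplectic algebra, which has no symmetry. Thus the sign condition in Corollary 1 cannot be dropped.

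#### Example 3: Vanishing Determinant

Take $H_d=(Z_1-Z_2)(Z_3+Z_4)$ with types $\{1,2\}$, $\{3\}$ and $\{4\}$. The graph is connected, but $\kappa=0$.

Rotations of qubits $3$ and $4$ separate the two terms of the drift. So $\mathfrak k$ contains the algebra of Example 2 on each of $\{1,2,3\}$ and $\{1,2,4\}$, and there is no symmetry. However, $G=\Pi_{12}Y_1Y_2Y_3Y_4$ is symmetric and again satisfies $GHG^{-1}=-H^t$. Hence $\mathfrak k$ lies in a conjugate of $\mathfrak{so}(16)$. In Theorem 2, connectedness therefore cannot replace $\kappa\neq0$.

#### Example 4: $XY$ Coupling with Uncontrolled Qubits

A uniform chain with $a=b$ and $c=0$, controlled at one end, generates $\mathfrak{so}(2n+1)$ in its irreducible spin representation [4]. The exclusion in Corollary 2 is therefore necessary.

### G. Feasible Tasks in the Presence of Symmetry

Under the hypotheses of Theorem 1, the dynamic group contains $SU(W)\oplus\mathbb 1_{W^\perp}$. The orbit of $|{\Downarrow}\rangle$ is thus exactly the unit sphere of $W$, and every traceless Hamiltonian supported on $W$ can be simulated.

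Since $\mathrm{Sym}^n\subseteq W$, the orbit contains all permutation-symmetric states, among them the GHZ and Dicke states. This holds whatever symmetries the graph has. For $abc\ne0$, control of any single qubit is enough.

## II. Observability

Two states are *indistinguishable* by an observable $M$ if they give the same expectation value of $M$ after every evolution in the dynamic group. The system is *observable* by $M$ if only equal states are indistinguishable [3, 15]. A natural choice is the magnetisation $Z_A=\sum_{i\in A}Z_i$ of a type $A$.

**Corollary 3.** *Under the hypotheses of Theorem 1, $Z_A$ distinguishes any two different density operators supported on $W$. The whole system is observable by $Z_A$ if and only if it has no symmetry.*

**Proof.** The compression of $Z_A$ to $W$ is not scalar, because it takes different values on $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$. Since $\mathfrak{su}(W)$ is simple, the $SU(W)$-orbit of its traceless part spans all traceless Hermitian operators on $W$. The difference of two indistinguishable states on $W$ is orthogonal to this orbit, so it vanishes. Without symmetry, $W=\mathbb C^N$ and the system is observable.

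If there is a symmetry, then $\mathfrak k\neq\mathfrak{su}(N)$. Choose a traceless Hermitian $\Delta\neq0$ orthogonal to $\mathrm i\mathfrak k$. The orbit of $Z_A$ stays in $\mathrm i\mathfrak k$, so for small $\varepsilon>0$ the states $\mathbb 1/N\pm\varepsilon\Delta$ are indistinguishable. ∎

## III. Conclusions and Outlook

For connected networks with couplings of one sign, lack of symmetry is equivalent to full controllability for every number of qubits, except under $XY$ coupling with uncontrolled qubits. Neither the candidate filter of [3] nor the doubled-system criterion of [4, 12] is needed. When symmetries are present, Theorem 1 still gives complete control and observability on the polarised block.

Three questions remain open: the classification of partially controlled $XY$ networks, the mixed-sign cases not covered by Theorem 2, and the algebras on the other invariant blocks. It is also not settled here whether $W=\mathbb C^N$ can be decided in time polynomial in $n$.
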